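\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathfrak{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Rotating Perfect Fluids: Globally Complete
Form-field Description with Unbroken Gauge Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that one 2-form gauge field and six scalars (four for a
barotropic fluid) describe all smooth perfect fluid flows globally,
for any equation of state, any orientable spatial topology and any
vorticity, with the gauge symmetry intact. The scalars may be taken
to be field strengths of 3-forms. The proof rests on a new global
Clebsch theorem: every exact 2-form on an orientable 3-manifold,
compact or not, equals
$d\alpha_1\wedge d\beta_1+d\alpha_2\wedge d\beta_2$ for four smooth
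real functions. No coupling of Clebsch type can lower the numbers six
and four. The Lagrangian proposed by Mitskievich misses some flows
even locally, and we give two replacements which use only its fields,
one 2-form and one 3-form.

\hrulefill
\end{abstract}

\vspace*{1cm}

Our basic variable is a 2-form potential $B$ with field strength
$G=dB$. It will be joined by scalars, and later by 3-form potentials
$C$, whose strengths we write as $K=\ast dC$. The spacetime $(M,g)$
is connected, oriented and time-oriented, with signature $(+,-,-,-)$
and volume form $\eps$. All fields are smooth, and variations have
compact support. As usual for a gauge field, $B$ need only exist
locally, while $G$ is a global closed form. We assume that
$G=n\,i_u\eps$, where $n>0$ is the particle density and $u$ is a unit
future timelike vector, identified with its 1-form. A dot means the
derivative along $u$, so that $df\wedge G=n\dot f\eps$.

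Fix an energy density $\mu(n,s)$, where $s$ is the entropy per
particle, and put
\[
h=\frac{\partial\mu}{\partial n},\qquad
T=\frac1n\frac{\partial\mu}{\partial s},\qquad
p=nh-\mu,\qquad \pi=hu,\qquad \omega=d\pi .
\]
For a barotropic fluid $\mu=\mu(n)$, and $s$ is omitted. At fixed
metric $u\wedge\delta G=\delta n\,\eps$, and at fixed $G$ one has
$\delta n=\frac n2(u^\kappa u^\lambda-g^{\kappa\lambda})
\delta g_{\kappa\lambda}$. The Lagrangian 4-form $-\mu\eps$ therefore
has the following variation and stress-energy tensor:
\begin{equation}
\delta(-\mu\eps)=-\pi\wedge\delta G-nT\,\delta s\,\eps,\qquad
\mathsf{T}=(\mu+p)\,u\otimes u-pg. \label{var}
\end{equation}
By a \emph{flow} we mean a triple $(n,s,u)$ for which particles,
entropy and $\mathsf T$ are conserved. Since $dh=T\,ds+dp/n$, these
laws take the familiar form
\begin{equation}
dG=0,\qquad \dot s=0,\qquad i_u\omega=-T\,ds. \label{euler}
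\end{equation}
A \emph{section} of a flow is a hypersurface $\Sigma$ which every
world line crosses exactly once, transversally. It is connected and
orientable. Any smooth spacelike Cauchy surface is a section.

Action principles for (\ref{euler}) were developed in
\cite{Taub,Schutz,Brown}; see \cite{Tzan} for a recent account. The
formulations with particle labels reach all flows, but their labels
are either local or take values in a copy of $\Sigma$. The fields
then depend on the topology, and the version of \cite{Brown} needs
three labels and three multipliers besides the entropy pair. Carter
\cite{Carter,CL} gave a gauge-invariant theory of $B$ and two
scalars, with $\omega=d\alpha\wedge d\beta$. Such a representation
forces the helicity to vanish on a compact $\Sigma$, and it generally
fails near zeros of the vorticity \cite{GH}.

We start with a test that a complete description has to pass. On a
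3-manifold write a 2-form as $i_w{\rm vol}$, and call a zero of it
\emph{non-degenerate} if the Jacobian matrix $W$ of $w$ is invertible
there. Such zeros survive small perturbations. The number
\begin{equation}
I=({\rm tr}\,W^2)^3/(\det W)^2 \label{inv}
\end{equation}
depends neither on the coordinates nor on ${\rm vol}$. For any 1-form
$a$ and Riemannian metric $g_3$ on $\Sigma$, the data
\begin{equation}
g=(dt+a)^2-g_3,\qquad u=\partial_t,\qquad n,s={\rm const}
\label{stat}
\end{equation}
solve (\ref{euler}) on $\R\times\Sigma$ with $\omega=h\,da$. So, if
$h\neq0$, every exact 2-form is the vorticity of some flow. In
particular there are non-degenerate zeros with any traceless
invertible $W$, and hence with a continuum of values of $I$.

For the free 2-form field, (\ref{var}) gives $\omega=0$. To admit
rotation, Mitskievich \cite{M10,M99} added a term which in our
notation is $\frac12m(K)B\wedge B$. The equation for $B$ becomes
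$\omega=mB$. He concluded that 2- and 3-forms describe perfect fluids
completely, and that rotation destroys the gauge freedom. This
Lagrangian fails our test. Indeed, $d\omega=0$ gives
$dm\wedge B+mG=0$ with $G\ne0$, so $m$ vanishes wherever $\omega$
does. At such a point the derivative of $\omega$ is $dm\otimes B$,
which has rank at most one.

Let us turn to couplings of Clebsch type, which include Carter's.
Take a manifold $Z$ with a closed 2-form $\Omega$ and a function $S$,
and let $\psi:M\to Z$ be a multiplet of $\dim Z$ scalars. With
$s=S(\psi)$, put
\begin{equation}
\Lag=-\mu(n,s)\,\eps+\psi^*\Omega\wedge B. \label{gen}
\end{equation}
The second term does not contain the metric, so $\mathsf T$ is still
given by (\ref{var}). Varying $B$ and $\psi$, with
$\delta(\psi^*\Omega)=d(\psi^*i_{\delta\psi}\Omega)$, we find
\begin{equation}
\omega=\psi^*\Omega,\qquad i_{\dot\psi}\Omega=-T\,dS. \label{geneq}
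\end{equation}
Our choice is $Z=\R^6$, with coordinates
$\alpha=(\alpha_1,\alpha_2)$, $\beta=(\beta_1,\beta_2)$, $s$,
$\theta$ and the canonical $\Omega$. Up to an exact form,
\begin{equation}
\Lag=-\mu(n,s)\,\eps+
(\alpha_1d\beta_1+\alpha_2d\beta_2+s\,d\theta)\wedge G. \label{L}
\end{equation}
This contains $B$ only through $G$, so it is gauge invariant. For a
barotropic fluid the pair $s,\theta$ is dropped. The field equations
are
\begin{equation}
\omega=d\alpha_1\wedge d\beta_1+d\alpha_2\wedge d\beta_2
+ds\wedge d\theta,\qquad
\dot\alpha=\dot\beta=0,\quad\dot s=0,\quad\dot\theta=T. \label{eq}
\end{equation}
The form of (\ref{L}) is classical. Our main result is that it is
globally complete.

\medskip\noindent
{\bf (I)} {\em Every solution of {\rm(\ref{eq})} is a flow. Every
flow which has a section, of whatever topology, comes from a solution
of {\rm(\ref{eq})} whose scalars are smooth and single-valued on all
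of $M$.}
\medskip

As the stress-energy tensors coincide, the same holds when Einstein's
equations are added on both sides. The first half of (I) follows by
contracting (\ref{eq}) with $u$. For the second half, solve
$\dot\theta=T$ with $\theta=0$ on $\Sigma$. The 2-form
$\omega-ds\wedge d\theta$ is closed, and by (\ref{euler}) it is
annihilated by $u$. It is therefore the pull-back, along the world
lines, of its restriction $d(\pi|_\Sigma)$ to $\Sigma$. It suffices
to write this restriction as
$d\alpha_1\wedge d\beta_1+d\alpha_2\wedge d\beta_2$ and to keep
$\alpha,\beta$ constant on the world lines. If it is identically
zero, take $\alpha=\beta=0$. Otherwise we use the following theorem.

\medskip\noindent
{\bf (II)} {\em Let $\pi$ be a smooth 1-form on a connected
orientable 3-manifold $\Sigma$ without boundary. If $\Sigma$ is
compact, assume that $d\pi$ is not identically zero. Then there are
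smooth real functions on $\Sigma$ such that}
\begin{equation}
\pi=d\varphi+\alpha_1d\beta_1+\alpha_2d\beta_2. \label{clebsch}
\end{equation}

The closest earlier result known to us is that of Yoshida
\cite{Yoshida}, who showed that two pairs suffice on domains of
Euclidean 3-space. There one can take two Cartesian coordinates for
$\beta$ and integrate along the third. On a compact manifold $\beta$
must have singular points, and its regular fibres are unions of
circles, around which $\pi$ may have circulation. For general
manifolds, Diez and Ratiu \cite[Remark 4.5]{DR} obtain a
representation by allowing higher-dimensional targets. Gromov's
$h$-principle for isosymplectic immersions \cite{Gromov} does not
give (II), because $(\alpha,\beta)$ cannot be an immersion at a zero
of $d\pi$. We shall keep the integration along fibres, allow it to
produce jumps across small discs, and then remove the jumps by using
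the vorticity.

Three standard facts of differential topology will be needed.
\begin{itemize}
\item[(T1)] A connected non-compact orientable 3-manifold admits a
smooth immersion into $\R^3$ \cite{Whitehead,Hirsch61}.
\item[(T2)] For a generic map of a compact 3-manifold to $\R^2$, the
singular set is a smooth link. The differential has rank one on it,
and the restriction of the map to it is an immersion except at
finitely many points \cite{Levine}.
\item[(T3)] In a connected 3-manifold, any embedded closed 2-disc is
carried to any other by a compactly supported diffeomorphism. An
orientation-preserving diffeomorphism between neighbourhoods of two
links extends, after shrinking, to the whole manifold if the induced
map of framed links is realized by an isotopy. These are the disc
theorem and the uniqueness of tubular neighbourhoods, together with
isotopy extension \cite[Chs.~4 and 8]{Hirsch}.
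\end{itemize}

During the proof of (II) all forms live on $\Sigma$. We write
$\omega=d\pi$ and $O=\{\omega\neq0\}$; on $O$ the kernel of $\omega$
defines the vortex lines. A map $F=(\varphi,\alpha,\beta)$ into
$\R^5$ \emph{represents} the form $d\varphi+\alpha\cdot d\beta$. If
$F$ represents $\pi$, then $F\circ r$ represents $r^*\pi$ for any
smooth map $r$. In particular we are free to replace $\pi$ by its
pull-back under a diffeomorphism. For a function $f$ on $\R^2$, the
transformation
\[
\Gamma_f(\varphi,\alpha,\beta)=
\bigl(\varphi+f(\beta),\ \alpha-\nabla f(\beta),\ \beta\bigr)
\]
leaves the represented form unchanged, and
$\Gamma_f\Gamma_k=\Gamma_{f+k}$.

Suppose that a map $\beta:\Sigma\to\R^2$ has been chosen. A
\emph{box} is a subset $D\times[0,1]$ of a chart $(b,z)$ in which
$b=\beta$, with $D$ a closed round disc. Its \emph{core} is
$\inn(\frac12D)\times(0,1)$, where $\frac12D$ is the concentric disc
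of half the radius. Every regular point of $\beta$ lies in the cores
of arbitrarily small boxes. A \emph{cut} is a closed round disc in a
plane $z={\rm const}$, contained in the interior of a box.

\medskip\noindent
{\bf (a)} {\em Let a closed set $A$ be covered by the cores of a
locally finite family of boxes. In these boxes there is a locally
finite family of disjoint cuts $\Delta_j$ with the following
property. Every form $\pi=d\varphi^0+\alpha^0\cdot d\beta+\eta$ with
$\supp\eta\subset A$ is represented off the cuts by a smooth map
$F=(\varphi,\alpha,\beta)$. Near $\Delta_j$ this map equals $F_j$
below the cut and $\Gamma_{k_j}F_j$ above it, where $F_j$ is smooth
across the cut and $k_j$ has compact support in
$\inn\beta(\Delta_j)$.}
\medskip

Treat the boxes one after another. A vertical segment of the current
box meets each of the finitely many earlier cuts at most once, since
$\beta$ is injective on a cut. Hence over every $b\in\frac12D$ we can
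centre a small cut which misses the earlier ones. The projections of
the interiors of finitely many of these cover $\frac12D$, and a
slight shift makes their heights distinct. This yields disjoint cuts
$\Delta_j$, at heights $z_j$, whose columns
$\inn\beta(\Delta_j)\times(0,1)$ form a locally finite cover of $A$.
They do not depend on $\pi$.

By a partition of unity $\eta=\sum\eta_j$, where
$\eta_j=e\cdot db+e_3\,dz$ has compact support in the $j$th column.
Set
\[
\varphi^j=\int_0^ze_3\,dz\quad(z<z_j),\qquad
\varphi^j=\int_1^ze_3\,dz\quad(z>z_j),\qquad
\alpha^j=e-\nabla_b\varphi^j .
\]
These functions vanish near the boundary of the column, and
$\eta_j=d\varphi^j+\alpha^j\cdot d\beta$ off $\Delta_j$. The second
integral exceeds the first by $k_j(b)=-\int_0^1e_3\,dz$. Adding all
the $\varphi^j,\alpha^j$ to $\varphi^0,\alpha^0$ gives $F$. Since the
cuts are disjoint, only the $j$th term jumps at $\Delta_j$. This
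proves (a).

Call a cut \emph{good} if the restriction of $\omega$ to it vanishes
nowhere. Equivalently, it lies in $O$ and is transverse to the vortex
lines.

\medskip\noindent
{\bf (b)} {\em If $\Delta_j$ is good, then $F$ can be changed in an
arbitrarily small neighbourhood of $\Delta_j$ so that it becomes
smooth there and still represents $\pi$.}
\medskip

Write $F_-=F_j$, $k=k_j$ and $F_+=\Gamma_kF_-$. Moving the cut along
the vortex lines, we get a thin neighbourhood $Q=D\times[-2,2]$ with
new coordinates $(b,\zeta)$. Here $D=\beta(\Delta_j)$, the cut is
$\zeta=0$, its upper side is $\zeta>0$, and $b$ is constant on vortex
lines and equals $\beta$ on the cut. As $\omega$ is closed, it is
pulled back from $D$. Hence on $Q$
\[
\pi=d\chi+\pi_0,\qquad \pi_0=c(b)\,db_2,\qquad
\partial c/\partial b_1\neq0 .
\]
We subtract $\chi$ from the first component of $F_\pm$, so that both
maps represent $\pi_0$, and restore it at the end. Choose a disc
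$D'\subset\inn D$ with $\supp k\subset\inn D'$. If $Q$ is thin
enough, then $F_+=F_-$ near $(D\setminus\inn D')\times[-2,2]$.

We first open a gap $Q'=D'\times[-1,1]$. Let $0\le\lambda\le1$ have
compact support in $\inn Q$ and equal 1 near $Q'$. The map
$\varrho(b,\zeta)=(b,(1-\lambda)\zeta)$ preserves $\pi_0$. On
$Q\setminus\inn Q'$ use $F_-\circ\varrho$ for $\zeta\le0$ and
$F_+\circ\varrho$ for $\zeta\geq0$. The result is smooth, represents
$\pi_0$, and agrees with $F$ near $\partial Q$. Near $\partial Q'$ it
takes the values $F_\pm(b,0)$. Since $F_-(b,0)$ represents $\pi_0$ on
$D$ and its last component is $b$, we have
\[
F_-(b,0)=\Gamma_f\bigl(0,(0,c),b\bigr),\qquad
F_+(b,0)=\Gamma_{f+k}\bigl(0,(0,c),b\bigr),
\]
where $f$ is its first component, extended smoothly to $\R^2$.

To fill the gap, take smooth steps $\sigma_1(\zeta),\sigma_2(\zeta)$
rising from 0 to 1, with $\sigma_1'$ supported in $(-1,0)$ and
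$\sigma_2'$ in $(0,1)$. Put $a=-k(b)\sigma_1'(\zeta)$. Let $y$ be a
function equal to $\zeta$ near $\supp a$, and to $b_1$ outside a
compact subset of $\inn D'\times(-1,0)$. On $Q'$ define
\[
F'=\Gamma_{f+\sigma_2(\zeta)k}\bigl(0,(a,c),(y,b_2)\bigr).
\]
This map has the required values near $\partial Q'$. It represents
\[
a\,dy+c\,db_2+k(y,b_2)\,\sigma_2'\,d\zeta=\pi_0+k(b)\,d\tau,
\qquad \tau=\sigma_2-\sigma_1 .
\]

The function $\tau$ has compact support in $(-1,1)$, and this lets us
remove the error by Moser's method \cite{Moser}. Define a vector
field $Y$ on $D$ by $i_Y\omega=dk$, which is possible because the cut
is good. Let $\Psi_t$ be the flow of $\tau Y$, compactly supported in
$\inn Q'$, and put $\pi_t=\pi_0+tk\,d\tau$. From $Yk=Y\tau=0$ we get
$i_{\tau Y}d\pi_t=\tau\,dk$, and so
\[
\frac{d}{dt}\Psi_t^*\pi_t
=\Psi_t^*\bigl(k\,d\tau+\tau\,dk+d(\tau\,\pi_0(Y))\bigr)
=d\,\Psi_t^*\bigl(\tau k+\tau\,\pi_0(Y)\bigr).
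\]
Thus $F'\circ\Psi_1$ represents $\pi_0+d\nu$, with $\nu$ compactly
supported in $\inn Q'$. Subtracting $\nu$ from its first component
proves (b).

\medskip
{\em Let now $\Sigma$ be non-compact.} By (T1) there is a submersion
$\beta:\Sigma\to\R^2$. Take the cuts of (a) for $A=\Sigma$, and let
$x_j$ be their centres. We shall move each cut either into $O$ or off
to infinity.

Exhaust $\Sigma$ by compact sets
$\emptyset=X_0\subset X_1\subset\cdots$, with
$X_l\subset\inn X_{l+1}$, such that no component of
$\Sigma\setminus X_l$ is relatively compact. For each $j$ take the
largest $l$ with $X_l\cap\Delta_j=\emptyset$, and let $E_j$ be the
component of $\Sigma\setminus X_l$ containing $\Delta_j$. Only
finitely many cuts meet a given $X_l$, so the family $E_j$ is locally
finite. If $E_j$ meets $O$, join $x_j$ to a point of $O$ by an arc in
$E_j$. Otherwise $\omega=0$ on $E_j$, and we draw in $E_j$ a ray from
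$x_j$ which leaves every compact set. By general position in three
dimensions these paths can be made embedded and disjoint. Thicken
them to a locally finite family of disjoint closed tubes, the $j$th
lying in $E_j$.

The tube of a ray is a properly embedded $D\times[-1,\infty)$, with
$x_j$ at $(0,0)$. On it define
\[
r(x,t)=\bigl(x,\ (1-\lambda(x))\,t+\lambda(x)\,\ell(t)\bigr).
\]
Here $0\le\lambda\le1$ is 1 near the centre of $D$ and 0 near
$\partial D$, while $\ell$ takes values in $[-1,-\frac12]$ and equals
$t$ near $t=-1$. Extended by the identity outside the ray tubes, $r$
is a smooth map of $\Sigma$. Its image misses a neighbourhood $V_j$
of $x_j$ in each such tube. On the tube $\pi=d\chi_j$, and
$\chi_j\circ r-\chi_j$ vanishes near its boundary. Hence $r^*\pi-\pi$
is exact on $\Sigma$.

Let $\Theta_1$ be a diffeomorphism, supported in the tubes of the
arcs, which takes each corresponding $x_j$ to the end of its arc. By
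(T3) there is a diffeomorphism $\Theta_2$, supported in disjoint
neighbourhoods of the cuts, which takes each $\Delta_j$ to a small
disc through $x_j$. For an arc we choose this disc so that
$\Theta_1^*\omega$ vanishes nowhere on it, and for a ray we choose it
inside $V_j$. Put $\Theta=\Theta_1\Theta_2$. All cuts belonging to
arcs are good for $\Theta^*\pi$. By (a) and (b), this form has a
smooth representation $F$ off the cuts belonging to rays. The map
$\Theta^{-1}\circ r$ avoids those cuts. So $F\circ\Theta^{-1}\circ r$
is smooth everywhere and represents $r^*\pi$. A change of its first
component gives (\ref{clebsch}).

\medskip
{\em Let finally $\Sigma$ be compact.} Since $O\neq\emptyset$, there
is a coordinate cube $U$ on which $\omega=dx\wedge dy$. Apply (T1) to
the complement of a point of $U$, project to $\R^2$, cut off near
that point and perturb. We obtain a generic $\beta:\Sigma\to\R^2$
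whose singular link $\Lambda$ lies in $U$. This link is not empty,
because $\beta_1$ has a maximum. Our first task is to represent $\pi$
near $\Lambda$.

Let $v$ be the tangent to $\Lambda$. We claim that there is
$\alpha^0:U\to\R^2$ such that $\omega^0=d(\alpha^0\cdot d\beta)$
satisfies $i_v\omega^0\neq0$ all along $\Lambda$. At a point of
$\Lambda$ write $d\beta=e\otimes\gamma$, with $e\in\R^2$ and a
covector $\gamma$, both non-zero. With $\kappa=e\cdot d\alpha^0$ we
have
\[
i_v\omega^0=\kappa(v)\,\gamma-\gamma(v)\,\kappa .
\]
Let $\alpha^0$ range over the linear functions of the coordinates of
$U$. The vanishing of this expression imposes two independent linear
conditions where $\gamma(v)\neq0$. It imposes one at the remaining
points, which are finite in number by (T2). As $\Lambda$ is
one-dimensional, almost every $\alpha^0$ is suitable. The map $\beta$
is not constant on any component $\Lambda_i$ of $\Lambda$. So, after
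a $C^1$-small change of $\alpha^0$, we also have
$\oint_{\Lambda_i}\alpha^0\cdot d\beta\ne0$ for all $i$.

A closed 2-form with $i_v\omega^0\neq0$ along a circle has a simple
normal form. Its kernel is transverse to the circle and defines a
framing. Take an annulus through the circle transverse to the kernel.
On it, any parameter $\phi$ of the circle extends to coordinates
$(\rho,\phi)$ in which the form is $d\rho\wedge d\phi$ and the circle
is $\rho=0$. Moving the annulus along the kernel gives coordinates
$(\rho,\phi,\zeta)$, of either orientation, with
$\omega^0=d\rho\wedge d\phi$.

By adding curls to a link diagram, we can isotope the framed link
$\Lambda$ within $U$ to a link $\Lambda'$ whose projection to the
$xy$-plane is an immersion and whose framing is $\partial_z$. After a
small perturbation $\oint_{\Lambda_i'}\pi=\oint_{\Lambda_i'}x\,dy$ is
non-zero for every $i$. Multiply $\alpha^0$ near each $\Lambda_i$ by
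a non-zero constant, so that
\[
\oint_{\Lambda_i}\alpha^0\cdot d\beta=\oint_{\Lambda'_i}\pi .
\]
This does not change the framing. The normal form applies both to
$(\Lambda,\omega^0)$ and to $(\Lambda',\omega)$. Matching the two
sets of coordinates and using (T3), we obtain a diffeomorphism
$\Theta_1$ of $\Sigma$ with $\Theta_1(\Lambda_i)=\Lambda_i'$ and
$\Theta_1^*\omega=\omega^0$ near $\Lambda$. Replace $\pi$ by
$\Theta_1^*\pi$, and change $\omega$ and $O$ accordingly. Then
$\pi-\alpha^0\cdot d\beta$ is closed near $\Lambda$ and has no
periods, so it is exact there. Cutting off, we get globally
\begin{equation}
\pi=d\varphi^0+\alpha^0\cdot d\beta+\eta,\qquad
\eta=0\ \mbox{ on }N, \label{near}
\end{equation}
where $N\subset O$ is a closed tubular neighbourhood of $\Lambda$.

Now cover $A=\Sigma\setminus\inn N$ by the cores of finitely many
boxes of two kinds. Around a point of $\partial N$ choose a small box
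on which $\omega\wedge dz\ne0$. This only requires $dz$ to be
non-zero on both the fibre of $\beta$ and the vortex line through the
point. Around any other point of $A$ choose a box disjoint from $N$.
Take the cuts of (a). Those in boxes of the first kind are good, and
together with $N$ they form a non-empty compact set $N^+\subset O$.
The other cuts are disjoint from $N^+$.

Each component of $\Sigma\setminus N^+$ accumulates on $N^+$, and
therefore meets $O$. Applying (T3) to the remaining cuts one at a
time, we find a diffeomorphism $\Theta_2$, equal to the identity near
$N^+$, which takes them to discs in $O$ transverse to the vortex
lines. The form $\Theta_2^*\pi$ agrees with $\pi$ near $N^+$. It thus
again has the form (\ref{near}), and all the cuts are good for it.
Now (a) and (b) give a smooth global representation. This completes
the proof of (II), and with it that of (I).

\medskip
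Observe that the case excluded from (II), a closed $\pi$ on a compact
$\Sigma$, does no harm in (I). The equation for $B$ prescribes only
$d\pi$, whereas a scalar velocity potential would prescribe $\pi$
itself.

We next show that (\ref{L}) contains no superfluous scalars. Flows on
all backgrounds $g$ are admitted here, and we assume $h\neq0$.

\medskip\noindent
{\bf (III)} {\em Suppose that a Lagrangian {\rm(\ref{gen})}, with
fixed $Z$, $\Omega$ and $S$, reproduces every flow near each of its
points. Then $\dim Z\geq4$ for a barotropic fluid, and $\dim Z\geq6$
for a fluid with $T\neq0$.}
\medskip

The argument extends the local obstruction to a single Clebsch pair
found in \cite{GH}. Let $\psi$ map a 3-manifold to $Z$, let
$\psi^*\Omega$ have a non-degenerate zero at $x$, and let $\Omega$
have rank at most 2 at $\psi(x)$. We claim that $d\psi_x$ is
injective. Its image is isotropic, so the vectors which it sends into
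$\ker\Omega$ form a space of dimension at least 2. If $d\psi_x(v)=0$
with $v\ne0$, choose $v'$ in that space independent of $v$. Consider
the component $\Omega_{ab}\,\partial_v\psi^a\,\partial_{v'}\psi^b$ of
$\psi^*\Omega$. Every term of its derivative at $x$ contains either
$\partial_v\psi^a$ or $\Omega_{ab}\partial_{v'}\psi^b$, and both
vanish. This contradicts non-degeneracy.

Apply the claim to the flows (\ref{stat}) with a non-degenerate zero.
If the fluid is barotropic and $\dim Z\le3$, then $\psi$ maps a slice
through the zero locally diffeomorphically to $Z$. So $\Omega$ has a
non-degenerate zero with the same invariant (\ref{inv}). Such zeros
are isolated, hence countable, while $I$ takes a continuum of values.

If $T\neq0$ and $\dim Z\leq5$, use Sard's theorem to choose for the
constant entropy in (\ref{stat}) a regular value $s_0$ of $S$. Then
$\psi$ maps into the manifold $Z_0=S^{-1}(s_0)$, of dimension at most
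4. By (\ref{geneq}), $\dot\psi$ is a non-zero vector in the kernel of
$\Omega_0=\Omega|_{Z_0}$. So $\Omega_0$ has rank at most 2 on the
image of $\psi$. At a zero of $\omega$, the claim shows that $d\psi$
is injective on every 3-plane transverse to $u$. Since also
$d\psi(u)\ne0$, the map $\psi:M\to Z_0$ is a local diffeomorphism
there. On the resulting open subset of $Z_0$, the zeros of $\Omega_0$
form a curve along which the transverse invariant $I$ is constant. As
$Z_0$ is second countable, again only countably many values of $I$
can occur. This proves (III).

\medskip
It is easy to pass to a theory of 2- and 3-forms alone. Replace each
scalar $\psi^a$ in (\ref{L}) by the strength $K^a=\ast dC^a$ of a
3-form. All the gauge transformations of $B$ and of the $C^a$ are
then symmetries. Varying $C^a$ shows that the Euler--Lagrange
expression of $\psi^a$ is a constant. We set these constants to zero,
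as is done for the one such constant in \cite{M10}. The equations are
then (\ref{eq}). The stress-energy tensor is also unchanged, because
the additional metric variation is proportional to the same
constants. A spacetime with a section is non-compact, so every
function on it has the form $\ast dC$. Thus (I) holds on this branch,
with six 3-forms, or four in the barotropic case.

For a barotropic fluid one can even keep the original field content
of \cite{M10}, a single $B$ and a single $C$. We give two ways of
doing so. The first keeps the Lagrangian of first order and gives up
gauge invariance. Write $C=i_\xi\eps$ and take
\begin{equation}
\Lag=-\mu(n)\,\eps+i_\xi B\wedge G. \label{cubic}
\end{equation}
Multipliers for frozen-in 2-forms are familiar in
magnetohydrodynamics \cite{ZK}; here the frozen form is the potential
of the particle current itself. The field equations are
\begin{equation}
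i_uB=0,\qquad \omega=w+d(i_\xi B),\qquad w:=-i_\xi G. \label{cubiceq}
\end{equation}
The new term contains the metric only through $\xi$, which multiplies
$i_uB=0$, so it does not contribute to $\mathsf T$. The forms $B$,
$G$ and $w$ and their differentials are annihilated by $u$, so all
three are invariant under its flow. Hence $i_{[u,\xi]}G=0$, which
means that $[u,\xi]$ is parallel to $u$. It follows that
$i_u\omega=i_{[u,\xi]}B=0$, and every solution is a flow.

Conversely, let a flow have a section $\Sigma'\times\R$, and choose
an area form $\sigma$ on the surface $\Sigma'$. Integration along
$\R$ gives a coordinate $x$, vanishing on $\Sigma'\times\{0\}$, with
$G=dx\wedge\sigma$ on the section. Put $X=x\,\partial_x$ and
$B=i_XG=x\sigma$. Then $i_\xi B=i_Xw$, and for closed $w$ the second
equation in (\ref{cubiceq}) reads $\omega=w+\pounds_Xw$. If $r_t$
denotes the scaling $x\mapsto tx$, this is solved by the closed form
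\[
w=\int_0^1r_t^*\omega\,dt ,
\]
because $(1+\pounds_X)\,r_t^*\omega=\frac{d}{dt}(t\,r_t^*\omega)$.
The form $w$ determines $\xi$ on the section. Pulling $B$ and $w$
back along the world lines and lifting $\xi$ gives a solution on $M$.
Therefore {\em the solutions of {\rm(\ref{cubiceq})} give exactly the
barotropic flows, both locally and on every section
$\Sigma'\times\R$, in particular on $\R^3$.}

The second way keeps both gauge symmetries and admits higher
derivatives:
\begin{equation}
\Lag=\Bigl(-\mu(n)+\tfrac n2\,\dddot K^{\,2}\Bigr)\eps,\qquad
K=\ast dC. \label{high}
\end{equation}
To analyse it, use Ostrogradsky's variables. In (\ref{gen}) take
$Z=\R^6$, $\Omega=\sum dp_i\wedge dq_i$,
$S=p_1q_2+p_2q_3+\frac12p_3^2$, and the energy density $\mu(n)+nS$,
for which $T=1$. The equations for $p_1,p_2,p_3,q_2,q_3$ are
\[
q_2=\dot q_1,\quad q_3=\dot q_2,\quad p_3=\dot q_3,\quad
p_2=-\dot p_3,\quad p_1=-\dot p_2 .
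\]
They express these five fields through $q_1$ without any integration.
Eliminating them and putting $q_1=K$ gives (\ref{high}). We again set
the integration constant of $C$ to zero.

Given a barotropic flow with a section, take $\alpha,\beta$ from (I)
and prescribe on the section
\[
q_1=0,\quad q_2=e^{\beta_1},\quad p_2=\alpha_1e^{-\beta_1},\quad
q_3=\beta_2,\quad p_3=\alpha_2,
\]
with $p_1$ fixed by $S=0$. The second equation in (\ref{geneq}) is a
linear system along the world lines, and it preserves $S=0$. So
$\psi^*\Omega$ is closed and annihilated by $u$. It agrees with
$\omega$ on the section, hence everywhere. Thus {\em every barotropic
flow with a section, of any topology, solves the gauge-invariant
theory {\rm(\ref{high})}.} Unlike (\ref{L}) and (\ref{cubic}), this
theory has further solutions on the same branch, namely those with
$S\ne0$. They are perfect fluids in which the rest mass per particle
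is shifted by $S$, a constant along each world line.

The loss of gauge freedom found in \cite{M10} is therefore a property
of the coupling $B\wedge B$, and rotation does not require it.
Neither helicity, nor zeros of the vorticity, nor entropy gradients,
nor the topology of space prevents a global gauge-invariant
description by one fixed set of fields.

\end{document}
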